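\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmIntro}{Theorem}
\newtheorem{corIntro}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defIntro}{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\title[Determinantal hypersurfaces of arbitrary type]{Determinantal hypersurfaces of arbitrary type and their Noether-Lefschetz components}
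\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the dimension of the family of determinantal hypersurfaces in $\PP^n$ for every $n\geq3$, every choice of degrees for the entries, and every characteristic. Over $\CC$, in degree $d\geq4$, we list all determinantal representations of the very general member of each family of integral hypersurfaces, and all inclusions among these families. This yields all components of the Noether-Lefschetz locus $NL(d)$ formed by determinantal surfaces. Their number grows exponentially with $d$. The main new tool is that an ACM line bundle on a smooth surface in $\PP^3$ gives a Voronoi vector of the Picard lattice modulo the hyperplane class. We also prove a conjecture of Leal, Lozano Huerta and Vite on the largest and smallest families, and answer over $\CC$ a question of Reichstein and Vistoli.
\end{abstract}

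\maketitle

\section*{Introduction}

\noindent
To write the equation of a smooth surface $X\subset\PP^3$ as the determinant of a matrix of forms is to give an \textit{ACM} line bundle on $X$, that is, a line bundle $L$ with $H^1(L(m))=0$ for all $m$ \cite{Bea}. Up to twist, a smooth quadric carries $2$ nontrivial such bundles and a smooth cubic carries $126$. A very general surface of degree $d\geq4$ carries none. Those that do lie in the Noether-Lefschetz locus $NL(d)$ of smooth surfaces of Picard rank at least $2$. This paper is about the following question.

\begin{question}
Fix the degrees of the entries of a square matrix of forms on $\PP^n$. How large is the resulting family of hypersurfaces, and when does one such family contain another?
\end{question}

\noindent
For linear entries, Z. Reichstein and A. Vistoli found the dimension in characteristic $0$ or greater than $d$ \cite{RV}. M. Leal, C. Lozano Huerta and M. Vite found it for complex surfaces when all entries have positive degree \cite[Theorem 1]{LLV}. They call such degree data \textit{admissible}, and they show that admissible families are components of $NL(d)$. They also show by example that this can fail when some entries are forced to vanish \cite[Remark 1.12]{LLV}. Matrices with forced zeros are needed to describe ACM curves on surfaces, as in the recent work of A. Castorena and M. Vite \cite{CV}, who ask how to tell that all the determinantal types of a given surface have been found.

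\medskip\noindent
Our first theorem removes the hypotheses on the degrees and on the characteristic, for all $n\geq3$. Let $\Bbbk$ be an algebraically closed field.

\begin{defIntro}
A \textit{pair} $(a,b)$ of length $t\geq1$ consists of integers $a_1\leq\dots\leq a_t$ and $b_1\leq\dots\leq b_t$ with $d:=\sum(b_i-a_i)>0$. A matrix $S$ has \textit{type} $(a,b)$ if its $(i,j)$ entry is a form of degree $b_j-a_i$ in $R=\Bbbk[x_0,\dots,x_n]$; forms of negative degree are zero. We let $\Det_n(a,b)\subset|\OO_{\PP^n}(d)|$ be the closure of the set of hypersurfaces $\{\det S=0\}$ with $S$ of type $(a,b)$ and $\det S\neq0$. The \textit{function} of the pair is
$$h(m):=\#\{i:a_i\leq m\}-\#\{j:b_j\leq m\},\qquad m\in\ZZ.$$
The \textit{strings} of $h$ are its maximal sequences of consecutive positive values.
\end{defIntro}

\noindent
A \textit{composition} of $d$ is a sequence $h=(h_1,\dots,h_\ell)$ of positive integers, called its parts, with sum $d$. With the convention $\binom mj=0$ for $m<j$, we put
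$$\delta_n(h):=1+\sum_{i,j}\binom{j-i+n-1}{n-2}h_ih_j,\qquad\qquad \kappa(h):=\sum_{j-i\geq3}(j-i-2)\,h_ih_j.$$

\begin{thmIntro}\label{thm:dim}
Let $n\geq3$, let $\Bbbk$ have any characteristic, and let $(a,b)$ be any pair, with function $h$. The family $\Det_n(a,b)$ is nonempty if and only if $h\geq0$. In that case it is irreducible, it depends only on the strings $h^{(1)},\dots,h^{(s)}$ of $h$, and
$$\dim\Det_n(a,b)=\delta_n(h^{(1)})+\dots+\delta_n(h^{(s)}).$$
If $n=3$ and there is a single string $h$, then the dimension is $2d^2+1+\kappa(h)$ and the codimension is $\binom{d-1}3-\kappa(h)$.
\end{thmIntro}

\noindent
The general member is integral exactly when there is a single string. We then regard $h$ as a composition of $d$, write $\Det_n(h)$ for the family, and speak of matrices of type $h$. Linear matrices have type $(d)$, and $\Det_n(1,\dots,1)$ is the whole linear system. The admissible pairs of length $t$ correspond to the unimodal compositions with largest part $t\geq2$.

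\medskip\noindent
From here on the results are over $\CC$, unless we say otherwise. A \textit{determinantal representation} of $X=\{F=0\}$ is a matrix, of any type, whose determinant is an equation of $X$. We identify two of them if their cokernels are isomorphic graded modules up to shift. For matrices without nonzero constant entries, this is equivalence under row and column operations. The \textit{trivial} representation is the $1\times1$ matrix $(F)$.

\begin{defIntro}
A \textit{hill} of a composition $h$ is a maximal sequence of consecutive parts that are all at least $2$. Number the hills $1,\dots,r$ from left to right. For $I\subset\{1,\dots,r\}$, the composition $h^I$ is obtained by replacing each hill not in $I$ by a sequence of $1$'s with the same sum.
\end{defIntro}

\noindent
For example, $h=(2,1,2)$ gives the quintics containing two skew lines of \cite[Remark 1.12]{LLV}, and $h^{\{1\}}=(2,1,1,1)$ gives the quintics containing one line.

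\begin{thmIntro}\label{thm:class}
Let $h$ be a composition of $d$ with $r$ hills, and let $X\in\Det_n(h)$ be very general. Assume that $n\geq4$, or that $n=3$ and $d\geq4$.
\begin{enumerate}
\item[(a)] $X$ is normal, it is smooth if $n=3$, and $\Cl X\cong\ZZ^{r+1}$.
\item[(b)] $X$ has exactly $2^{r+1}-2$ nontrivial determinantal representations: a matrix $S_I$ of type $h^I$ for each nonempty $I\subset\{1,\dots,r\}$, and the transposes of these matrices.
\item[(c)] Let $d\geq4$ and let $h'$ be a composition of $d$. Then $\Det_n(h)\subset\Det_n(h')$ if and only if $h'$ or its reverse equals $h^I$ for some $I$.
\end{enumerate}
\end{thmIntro}

\noindent
A component of $NL(d)$ has codimension at most $\binom{d-1}3$. It is called \textit{general} if equality holds and \textit{special} otherwise. We write $\Det_3(h)^{sm}$ for the set of smooth members of $\Det_3(h)$, and $\Phi_1=\Phi_2=1,\Phi_3=2,\dots$ for the Fibonacci numbers.

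\begin{corIntro}\label{cor:NL}
Let $d\geq4$. Then $\Det_3(h)^{sm}$ is an irreducible component of $NL(d)$ if and only if $h$ has exactly one hill. This component is general if and only if $h$ has at most three parts.

For every $n\geq3$, the families $\Det_n(h)$ with exactly one hill are the irreducible components of the closure of the set of hypersurfaces having a nontrivial determinantal representation. Their number is
$$N_d=\tfrac12\left(\Phi_{d+3}-d-2+P_d\right),\qquad\text{where}\quad P_{2k}=\Phi_{k+3}-2,\quad P_{2k+1}=\Phi_{k+2}-1.$$
\end{corIntro}

\noindent
A unimodal composition is determined by two partitions, so only $e^{O(\sqrt d)}$ of these exponentially many components are admissible. The first one that is not appears in degree $8$, for $h=(3,2,3)$, that is, $a=(0,0,0,2)$ and $b=(1,3,3,3)$. See Table \ref{tab}.

\medskip\noindent
Part (a) of Theorem \ref{thm:class} follows the route of \cite{LLV}, with the theorem of A. F. Lopez \cite{Lop} replaced by its extension due to J. Brevik and S. Nollet \cite{BN}. Part (b) requires deciding which classes are ACM, and for this we prove a statement about all smooth surfaces. Let $H$ be the hyperplane class of a smooth surface $X\subset\PP^3$ of degree $d$. By the Lefschetz and Hodge index theorems, $\Lambda_X:=\Pic X/\ZZ H$ is a positive definite lattice for the product
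$$\langle x,y\rangle:=(x\cdot H)(y\cdot H)-d\,(x\cdot y).$$

\begin{thmIntro}\label{thm:voronoi}
Let $X\subset\PP^3$ be any smooth surface, of Picard rank $\rho$, and let $L$ be an ACM line bundle on $X$. If $L=L'+L''$ in $\Lambda_X$, with $L'$ and $L''$ nonzero, then $\langle L',L''\rangle<0$. Consequently, $\pm L$ are the only shortest vectors of $L+2\Lambda_X$, and $X$ has at most $2^\rho-2$ nontrivial determinantal representations.
\end{thmIntro}

\noindent
In the language of \cite{CS}, nonzero ACM classes are strict Voronoi vectors. The bound does not involve the degree. It is attained by smooth quadrics and cubics, and by Theorem \ref{thm:class} it is attained for every $\rho$.

\medskip\noindent
The formula for $\kappa$ also lets us prove \cite[Conjecture 3.5]{LLV}, which had been checked by computer for $d\leq28$. Exponents denote repeated parts.

\begin{thmIntro}\label{thm:minmax}
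Let $(a,b)$ be an admissible pair of degree $d$ and length $t$, and write $d=kt+s$ with $0\leq s<t$. Then
$$t^2\binom{k-1}3+st\binom{k-1}2\ \leq\ \dim\Det_3(a,b)-(2d^2+1)\ \leq\ \binom{d-t}3+(t-1)\binom{d-t-1}2.$$
The bounds are attained by $h=(t^k,s)$, with the last part omitted if $s=0$, and by $h=(1^{d-t},t)$. These are the pairs $(a^{min}_{d,t},b^{min}_{d,t})$ and $(a^{max}_{d,t},b^{max}_{d,t})$ of \cite{LLV}.
\end{thmIntro}

\noindent
Finally, the case $h=(d)$ bears on two problems left open in \cite[\S1]{RV}: the dimension in small characteristic, and the degree of the characteristic polynomial map. That degree is shown there to be $2$ when $n\geq d^2-1$.

\begin{corIntro}\label{cor:RV}
Let $n\geq3$ and $d\geq2$. In every characteristic, the linear determinantal hypersurfaces of degree $d$ in $\PP^n$ form a family of dimension $(n-1)d^2+1$. Over $\CC$, if $n\geq4$ or $d\geq4$, the map
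$$(A_1,\dots,A_n)\longmapsto\det(x_0\,\mathrm{Id}+x_1A_1+\dots+x_nA_n),$$
defined on $n$-tuples of $d\times d$ matrices modulo conjugation, has degree $2$ onto its image.
\end{corIntro}

\section*{Organization of the paper}

\noindent
In Section \ref{sec:prelim} we reduce to compositions and bound the singular locus of a general determinant. Section \ref{sec:dim} proves Theorem \ref{thm:dim} and describes the Hodge locus of an ACM class. Theorem \ref{thm:voronoi} is proved in Section \ref{sec:voronoi}, and is used in Section \ref{sec:class} to prove Theorem \ref{thm:class} and Corollary \ref{cor:RV}. Section \ref{sec:NL} contains the proofs of Corollary \ref{cor:NL} and Theorem \ref{thm:minmax}. From Subsection \ref{sub:hodge} on, the ground field is $\CC$.

\section{Determinantal hypersurfaces in $\PP^n$}\label{sec:prelim}

\noindent
Given a pair, put $A=\bigoplus R(-a_i)$ and $B=\bigoplus R(-b_j)$. The symbols $\Hom$ and $\End$ refer to maps of degree $0$, and $\hom=\dim\Hom$. The matrices of type $(a,b)$ form the vector space $\Hom(B,A)$, so $\Det_n(a,b)$ is irreducible when it is nonempty. We call the pair \textit{reduced} if $a_i\neq b_j$ for all $i,j$. A reduced pair is determined by its function.

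\begin{lem}\label{lem:reduce}
Let $(a,b)$ be a pair with function $h$.
\begin{enumerate}
\item[(a)] $\Det_n(a,b)$ is nonempty if and only if $h\geq0$. In that case it equals the family of the reduced pair with the same function.
\item[(b)] Suppose that the pair is reduced and $h\geq0$. Then the matrices of type $(a,b)$ are block upper triangular, and the types of the diagonal blocks are the strings of $h$. There is a single string if and only if $a_{i+1}<b_i$ for all $i<t$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The condition $h\geq0$ means that $a_i\leq b_i$ for all $i$. If it holds, some diagonal matrix has nonzero determinant. If $b_i<a_i$, the entries in rows $\geq i$ and columns $\leq i$ vanish, and so does the determinant.

Suppose that $a_i=b_j$. A general matrix has a nonzero constant in position $(i,j)$. Clearing its row and column writes the determinant, up to a scalar, as that of a matrix for the pair with $a_i$ and $b_j$ deleted. Conversely, one can add a $1\times1$ block $(1)$ to any matrix for the smaller pair. Thus the deletion changes neither the family nor the function.

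(b) Here $a_i<b_i$, and $h$ is the sum of the indicator functions of the intervals $[a_i,b_i)$. The gaps in the union of these intervals correspond to the indices $i$ with $b_i<a_{i+1}$. For such an index, the entries in rows $>i$ and columns $\leq i$ vanish.
\end{proof}

\noindent
For a reduced pair, let $V$ be the space of constant $t\times t$ matrices whose $(i,j)$ entry is zero whenever $b_j<a_i$. The remaining entries of a matrix $S$ of type $(a,b)$ have positive degree. Hence, at any point $P$ of an affine chart of $\PP^n$, the value $S(P)$ and the $n$ partial derivatives of $S$ can be prescribed arbitrarily in $V$.

\begin{lem}\label{lem:cone}
Let $Z\subset V$ be a closed subset that is stable under rescaling rows and columns. Suppose that $Z\cap W$ has codimension at least $c$ in $W$, for some linear subspace $W\subset V$. Then for general $S$ the set $\{P:S(P)\in Z\}$ has codimension at least $c$ in $\PP^n$.
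\end{lem}

\begin{proof}
Each component of $Z$ is a cone, so it meets $W$. It therefore has codimension at least $c$ in $V$. Since $S\mapsto S(P)$ is a linear surjection for each $P$, the set $\{(S,P):S(P)\in Z\}$ has codimension at least $c$ in $\Hom(B,A)\times\PP^n$. Now take its fiber over a general $S$.
\end{proof}

\noindent
The cyclic matrices in the next proof come from \cite[Proposition 1.1]{LLV}. We use them with constant entries, which avoids any condition on the characteristic.

\begin{prop}\label{prop:sing}
Let $(a,b)$ be a reduced pair whose function is nonnegative and has a single string. For general $S$, the singular locus of $X=\{\det S=0\}$ has codimension at least $4$ in $\PP^n$. In particular, $X$ is integral and normal, and it is smooth if $n=3$.
\end{prop}

\begin{proof}
Let $Z\subset V$ be the set where the polynomial $\det|_V$ and its differential both vanish. It is empty if $t=1$. If $t\geq2$, let $W$ be the space of matrices with diagonal $f_1,\dots,f_t$, subdiagonal $g_1,\dots,g_{t-1}$, upper right corner $g_t$, and zeros elsewhere. By Lemma \ref{lem:reduce}(b) we have $W\subset V$. On $W$ the determinant is $\prod f_i\pm\prod g_i$, and its differential vanishes only where two of the $f_i$ and two of the $g_i$ vanish. By Lemma \ref{lem:cone}, the set $\{P:S(P)\in Z\}$ has codimension at least $4$.

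Now fix $P$, and consider the matrices $S$ such that $S(P)\notin Z$ and $X$ is singular at $P$. They satisfy $\det S(P)=0$, and each of the $n$ partial derivatives of $S$ at $P$ lies in a hyperplane of $V$ determined by $S(P)$. These are $n+1$ independent conditions. So a general $S$ has no such point $P$.
\end{proof}

\section{Proof of Theorem \ref{thm:dim}}\label{sec:dim}

\noindent
We show that the fibers of the determinant map have the same dimension as the orbits under row and column operations. The resulting count \eqref{eq:hom} has the shape of G. Ellingsrud's formula in codimension two \cite{Ell}, on which \cite{LLV} is based. Counts of this kind, and their study through deformations of the cokernel, have been developed for determinantal schemes by J. O. Kleppe and R. M. Mir\'o-Roig \cite{KM05,KM23}.

\medskip\noindent
Let $(a,b)$ be any pair. Let $\mathcal V\subset\Hom(B,A)$ be the open set of matrices whose determinant defines a hypersurface with singular locus of codimension at least $4$ in $\PP^n$. For $S\in\mathcal V$, put $F=\det S$, $Q=R/(F)$ and $M=\coker S$.

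\begin{lem}\label{lem:rigid}
Every $Q$-linear endomorphism of $M$ is multiplication by an element of $Q$. Every extension of $Q$-modules $0\to M\to E\to M\to0$ splits.
\end{lem}

\begin{proof}
Let $U$ be the smooth locus of $\operatorname{Spec}Q$. Since $n\geq3$, its complement has codimension at least $3$. The $Q$-modules $Q$ and $M$ have projective dimension $1$ over $R$, so they are maximal Cohen-Macaulay, and so is $E$. Hence each of them is the module of sections of its sheaf over $U$, and $H^1(U,\OO_U)=0$.

At a point where $S$ has corank at least $2$, the determinant vanishes to order at least $2$. So $S$ has corank $1$ along $U$, and $M$ restricts to a line bundle there. Its endomorphisms are $H^0(U,\OO_U)=Q$, and its self-extensions are classified by $H^1(U,\OO_U)=0$. Taking sections over $U$ gives both claims.
\end{proof}

\begin{prop}\label{prop:exact}
For $S\in\mathcal V$ the sequence
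$$0\to\Bbbk\oplus\Hom(A,B)\to\End A\oplus\End B\to\Hom(B,A)\to Q_d$$
is exact, where the maps are
$$(c,\varphi)\mapsto(c+S\varphi,\,c+\varphi S),\qquad(\alpha,\beta)\mapsto\alpha S-S\beta,\qquad T\mapsto\tr(\adj(S)\,T).$$
\end{prop}

\begin{proof}
The sequence is a complex. The first map is injective, because $c+S\varphi$ induces $c$ on $M$ and $S$ is injective. If $\alpha S=S\beta$, then $\alpha$ induces a scalar $c$ on $M$ by Lemma \ref{lem:rigid}. Thus $\alpha=c+S\varphi$ for some $\varphi$, and then $\beta=c+\varphi S$.

Suppose that $\tr(\adj(S)T)=cF$. Over $R[\epsilon]$, with $\epsilon^2=0$, we have $\det(S+\epsilon T)=(1+c\epsilon)F$. So $F$ annihilates $E=\coker(S+\epsilon T)$. Since $S$ is injective, $E$ is an extension of $M$ by $\epsilon E\cong M$. By Lemma \ref{lem:rigid} it has a splitting, which we may take of degree $0$. The splitting lifts to a map $1+\epsilon\alpha:A\to A[\epsilon]$ that carries the image of $S$ into the image of $S+\epsilon T$. Therefore $(1+\epsilon\alpha)S=(S+\epsilon T)(1+\epsilon\beta)$ for some $\beta$, that is, $T=\alpha S-S\beta$.
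\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
By Lemma \ref{lem:reduce} we may assume that the pair is reduced and that $h\geq0$. The same lemma shows that $\Det_n(a,b)$ is the image of $\prod_\nu\Det_n(h^{(\nu)})$ under multiplication of equations. This map is finite, so it suffices to treat a single string. Then $\mathcal V\neq\emptyset$ by Proposition \ref{prop:sing}.

The last map of Proposition \ref{prop:exact} is the differential of $\det:\mathcal V\to|\OO_{\PP^n}(d)|$. At every point its kernel has dimension
$$o=\hom(A,A)+\hom(B,B)-\hom(A,B)-1,$$
so the fibers have dimension at most $o$. The fiber through $S$ contains the orbit of $S$ under $\Aut A\times\Aut B$. The stabilizer of $S$ is a nonempty open subset of the vector space $\{(\alpha,\beta):\alpha S=S\beta\}$, so the orbit has dimension $o$. We conclude that
\begin{equation}\label{eq:hom}
\dim\Det_n(a,b)=1+\hom(B,A)+\hom(A,B)-\hom(A,A)-\hom(B,B),
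\end{equation}
and that the differential has this rank at every point of $\mathcal V$.

Put $\eta(z)=\sum h(m)z^m$, so that $\sum z^{a_i}-\sum z^{b_j}=(1-z)\eta(z)$. The sum of the last four terms of \eqref{eq:hom} is the constant term of the Laurent series
$$-\frac{(1-z)(1-z^{-1})\,\eta(z)\eta(z^{-1})}{(1-z)^{n+1}}=\frac{\eta(z)\eta(z^{-1})}{z\,(1-z)^{n-1}},$$
which is $\delta_n(h)-1$.

For $n=3$, write $x_+=\max(x,0)$. The coefficient of $h_ih_j$ in $\delta_3(h)$ is $(j-i+2)_+=(j-i+2)+(i-j-2)_+$. Summing gives $\delta_3(h)=2d^2+1+\kappa(h)$. The whole linear system has type $(1^d)$, and $\kappa(1^d)=\binom{d-1}3$. This gives the codimension.
\end{proof}

\subsection{The Hodge locus of a determinantal representation}\label{sub:hodge}
Let $X\subset\PP^3$ be a smooth complex surface of degree $d$, and let $\Omega$ be a small ball around $X$ in $|\OO_{\PP^3}(d)|$. For $\lambda\in H^2(X,\ZZ)$, let $Z_\lambda\subset\Omega$ be the closed analytic subspace where the $(0,2)$ part of $\lambda$ vanishes. It passes through $X$ exactly when $\lambda\in\Pic X$. In that case $T_XZ_\lambda$ is the kernel of
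$$\mu_\lambda:H^0(\OO_X(d))\longrightarrow H^1(T_X)\xrightarrow{\ \cup\,c_1(\lambda)\ }H^2(\OO_X),$$
see \cite[\S5.3]{Voi}. This kernel consists of the first-order deformations of $X$ to which the line bundle extends \cite[Theorem 3.3.11]{Ser}. Note that $\mu_\lambda$ is linear in $\lambda$ and that $\mu_H=0$. We write
$$c(h):=\tbinom{d-1}3-\kappa(h).$$
For a general surface of admissible type, the next statement is contained in \cite[Corollaries 1 and 2]{LLV}.

\begin{prop}\label{prop:hodge}
Let $S$ be any matrix of type $h$ such that $X=\{\det S=0\}\subset\PP^3$ is smooth, and let $L$ be the line bundle defined by $\coker S$. Then at $X$ the space $Z_L$ is smooth of codimension $c(h)$, and it is a local analytic branch of $\Det_3(h)$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:exact} and the computation above, the determinant map has constant rank $\delta_3(h)$ near $S$. So it sends a neighborhood of $S$ onto a manifold of that dimension. This manifold lies in $Z_L\cap\Det_3(h)$, because the cokernels form a family of line bundles. It remains to show that $T_XZ_L$ lies in the image of the differential.

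Let $L_\epsilon$ be an extension of $L$ to a first-order deformation $X_\epsilon\subset\PP^3_{\CC[\epsilon]}$. We have $H^0_*(L)=\coker S$ and $H^1_*(L)=0$, so $H^0_*(L_\epsilon)$ is a flat deformation of $\coker S$. Generators and relations lift, so this module is $\coker(S+\epsilon T)$ for some $T\in\Hom(B,A)$. The ideal of $X_\epsilon$ is the zeroth Fitting ideal of $L_\epsilon$, which is generated by $\det(S+\epsilon T)$.
\end{proof}

\section{ACM line bundles on smooth surfaces}\label{sec:voronoi}

\noindent
In this section we prove Theorem \ref{thm:voronoi} by restricting to a plane section. We may assume that $d\geq2$. Fix a smooth plane section $C$ of $X$, and let $\pi:C\to\PP^1$ be the projection from a general point of its plane. It is simply branched, so its monodromy group is the symmetric group $\mathfrak S_d$. Let $z$ be a linear form that does not vanish at the center of projection. Then $\pi_*\OO_C=\bigoplus_{i=0}^{d-1}z^i\,\OO_{\PP^1}(-i)$.

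\medskip\noindent
Put $\iota=(0,1,\dots,d-1)$. For a line bundle $L$ on $X$, write
$$\mathcal E_L:=\pi_*(L|_C)=\bigoplus_{i=1}^d\OO_{\PP^1}(-e_i),\quad e_1\leq\dots\leq e_d,\qquad\qquad u(L):=\iota-e\in\ZZ^d.$$
The sequence $e$ is a version of the numerical character of Gruson and Peskine \cite{GP}; see \cite{LV} for its role in the Brill-Noether theory of plane curves. Parts (a) and (b) of the next lemma are well known.

\begin{lem}\label{lem:split}
Let $L,L',L''$ be line bundles on $X$.
\begin{enumerate}
\item[(a)] $\sum_iu_i(L)=L\cdot H$.
\item[(b)] Both $u(L)$ and $\iota-u(L)$ are nondecreasing.
\item[(c)] For $1\leq k\leq d$ we have $\sum_{i\leq k}u_i(L'\otimes L'')\geq\sum_{i\leq k}u_i(L')+\sum_{i\leq k}u_i(L'')$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is Riemann-Roch on $C$. For (b) we need $e_{i+1}\leq e_i+1$. If this fails, the sum of the first $i$ summands of $\mathcal E_L$ is stable under $z:\mathcal E_L\to\mathcal E_L(1)$. This is impossible, since the generic fiber of $\mathcal E_L$ is a vector space of dimension one over $\CC(C)$.

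(c) The number $\sigma(L)=e_1+\dots+e_k$ is the least $m$ with $H^0((\bigwedge^k\mathcal E_L)(m))\neq0$. We must prove that
\begin{equation}\label{eq:sigma}
\sigma(L'\otimes L'')\leq\sigma(L')+\sigma(L'')-\tbinom k2.
\end{equation}
Let $Y$ be the $k$-fold fiber product of $C$ over $\PP^1$. Sections of $(\bigwedge^k\mathcal E_L)(m)$ are the same as alternating sections of $L^{\boxtimes k}(m)$ on $Y$, the twist being pulled back from $\PP^1$. Choose nonzero alternating sections $\alpha$ for $L'$ and $\beta$ for $L''$, with twists $\sigma(L')$ and $\sigma(L'')$. Let $v=\prod_{i<j}(z_j-z_i)$, a section of $\OO_Y(\binom k2)$.

Locally over $\PP^1$ the bundles $L'$ and $L''$ are trivial, and an alternating section is an $\OO_{\PP^1}$-linear combination of determinants $\det(z_i^{m_j})$. So locally $\alpha=v\alpha_0$ and $\beta=v\beta_0$, with $\alpha_0$ and $\beta_0$ symmetric. Consider the alternating section
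$$\gamma=\alpha_0\beta=\alpha\beta_0.$$
The two expressions show that it depends neither on the choice of $\beta_0$ nor on that of $\alpha_0$. The local sections $\gamma$ therefore glue to an alternating section for $L'\otimes L''$, whose twist is the right side of \eqref{eq:sigma}.

It remains to see that $\gamma\neq0$. Let $Y^\circ\subset Y$ be the set of $k$-tuples of distinct points in unramified fibers of $\pi$. It is a smooth irreducible curve, since the monodromy group is $\mathfrak S_d$. An alternating section vanishes at tuples with a repeated point, so neither $\alpha$ nor $\beta$ vanishes identically on $Y^\circ$. Hence $v\gamma=\alpha\beta$ is nonzero.
\end{proof}

\noindent
For $x,y\in\mathbb R^d$ define
$$(x,y):=\sum_{i<j}(x_j-x_i)(y_j-y_i)=d\sum x_iy_i-\sum x_i\sum y_i,\qquad\quad\Delta(x):=2(\iota,x)-(x,x).$$
Both depend only on the vectors modulo constant vectors, and $(\ ,\ )$ is positive definite on this quotient. If $x$ and $y$ are nondecreasing and not constant, then $(x,y)>0$.

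\begin{lem}\label{lem:disc}
Every line bundle $L$ on $X$ satisfies $\langle L,L\rangle\geq\Delta(u(L))$, with equality if $L$ is ACM. If $L$ is the cokernel of a matrix whose pair has function $h$, then each integer $m$ occurs $h(m)$ times among the $e_i$.
\end{lem}

\begin{proof}
Restriction to $C$ gives
$$h^0(L(m))\leq\sum_{l\leq m}h^0(L(l)|_C)=\sum_i\binom{m-e_i+2}2,$$
with equality if $L$ is ACM. Comparing Hilbert series gives the last assertion.

Let $p(x)=(x+1)(x+2)/2$. The polynomials $\chi(L(m))$ and $\sum p(m-e_i)$ have the same first difference. So $\chi(L)=\sum p(-e_i)-\varepsilon$, where $\varepsilon\geq0$, and $\varepsilon=0$ if $L$ is ACM. In particular $\chi(\OO_X)=\sum p(-\iota_i)$. Put $\theta=L\cdot H=\sum\iota_i-\sum e_i$. Riemann-Roch says that $2\chi(L)-2\chi(\OO_X)=L^2-(d-4)\theta$, and therefore
$$L^2=\sum e_i^2-\sum\iota_i^2+(d-1)\theta-2\varepsilon.$$
Since $(\sum e_i)^2-(\sum\iota_i)^2=\theta^2-d(d-1)\theta$, we obtain
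\[\langle L,L\rangle=\theta^2-dL^2=(\iota,\iota)-(e,e)+2d\varepsilon=\Delta(u(L))+2d\varepsilon.\qedhere\]
\end{proof}

\begin{lem}\label{lem:subadd}
Let $u=u(L')$, $v=u(L'')$ and $w=u(L'\otimes L'')$. Then $\Delta(w)\leq\Delta(u)+\Delta(v)$, and equality implies that $u$ or $v$ is constant.
\end{lem}

\begin{proof}
For $x\in\mathbb R^d$ and $0\leq k\leq d$, put $\hat x(k)=k\sum_{i\leq d}x_i-d\sum_{i\leq k}x_i$. The map $x\mapsto\hat x$ identifies $\mathbb R^d$ modulo constants with the functions that vanish at $0$ and $d$. The vector $x$ is nondecreasing if and only if $\hat x$ is concave, and then $\hat x\geq0$. Summation by parts gives $(x,y)=\sum_{k=1}^{d-1}(x_{k+1}-x_k)\,\hat y(k)$. Hence
\begin{equation}\label{eq:pos}
(x,y)\geq0\quad\text{whenever $x$ is nondecreasing and $\hat y\geq0$.}
\end{equation}

By Lemma \ref{lem:split}, the functions $\hat u,\hat v,\hat w$ are concave and $\hat w\leq\hat u+\hat v$. Choose $x$ with $\hat x=\min(\hat w,\hat u)$, and put $y=w-x$. Then $x$ is nondecreasing, $\hat x\leq\hat u$, and $0\leq\hat y\leq\hat v$. Since $\iota-u$ is nondecreasing, \eqref{eq:pos} gives
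$$\Delta(u)-\Delta(x)=2(\iota-u,u-x)+(u-x,u-x)\geq(u-x,u-x).$$
In the same way $\Delta(v)-\Delta(y)\geq(v-y,v-y)$. As $\Delta(w)=\Delta(x)+\Delta(y)-2(x,y)$, we get
$$\Delta(u)+\Delta(v)-\Delta(w)\geq(u-x,u-x)+(v-y,v-y)+2(x,y).$$
The three terms on the right are nonnegative, the last one by \eqref{eq:pos}. If they all vanish then $(u,v)=(x,y)=0$, so $u$ or $v$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:voronoi}]
Choose representatives with $L=L'\otimes L''$. With the notation above, Lemmas \ref{lem:disc} and \ref{lem:subadd} give
$$\langle L,L\rangle=\Delta(w)\leq\Delta(u)+\Delta(v)\leq\langle L',L'\rangle+\langle L'',L''\rangle.$$
Suppose that both inequalities are equalities. Then one of $u,v$ is constant, say $u$, and $\langle L',L'\rangle=\Delta(u)=0$. This contradicts $L'\neq0$. Hence $\langle L',L''\rangle<0$.

For $x\in\Lambda_X$ different from $0$ and $L$, it follows that
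$$\langle L-2x,L-2x\rangle=\langle L,L\rangle-4\langle x,L-x\rangle>\langle L,L\rangle.$$
So $\pm L$ are the only shortest vectors of their coset. Thus $2\Lambda_X$ contains no nonzero ACM class, and each of the other $2^{\rho-1}-1$ cosets contains at most two. The cokernel of a determinantal representation is $H^0_*(L)$ for an ACM line bundle $L$, so the bound follows.
\end{proof}

\section{Proof of Theorem \ref{thm:class}}\label{sec:class}

\noindent
If $r=0$, the theorem follows from the theorems of Noether and Lefschetz, together with Theorem \ref{thm:dim} and the fact that $\kappa(h')<\kappa(1^d)$ for $h'\neq(1^d)$ and $d\geq4$. We assume from now on that $r\geq1$.

\medskip\noindent
Let $e_1\leq\dots\leq e_d$ be the sequence in which $m$ occurs $h_m$ times, and put $u=\iota-e$. The difference $u_{i+1}-u_i$ is $1$ if $e_i=e_{i+1}$, and $0$ otherwise. Each jump of $u$ thus belongs to a hill. Let $u^k$ be a vector that has only the jumps belonging to hill $k$. It is nondecreasing and not constant. Modulo constants, the vector attached in the same way to $h^I$ is $\sum_{k\in I}u^k$. With $\psi(x)=(|x|-2)_+$, we have
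\begin{equation}\label{eq:kappa}
\kappa(h)=\sum_{i<j}\psi(e_j-e_i).
\end{equation}

\subsection{The divisors attached to the hills}
Let $(a,b)$ be a reduced pair for $h$, and let $S$ be a general matrix of this type. Put $F=\det S$ and $X=\{F=0\}$. Separate the first row and the last column:
$$S=\begin{pmatrix}\alpha&f\\N&\gamma\end{pmatrix}.$$
All entries of $\alpha$, $f$ and $\gamma$ have positive degree. The pair of $N$ is reduced, and its function is obtained by subtracting $1$ from $h$ on its support $[a_1,b_t)$. By Lemma \ref{lem:reduce}, $N$ is block upper triangular, with one diagonal block $N_k$ for each hill. Put $G_k=\det N_k$ and $Y_k=\{G_k=0\}$. The blocks are general and independent, so the $Y_k$ are distinct, and Proposition \ref{prop:sing} applies to each of them.

\medskip\noindent
Let $D=D(S)$ be the scheme defined by the maximal minors of $(N\ \gamma)$. Up to transposition, this is the curve $C_-$ of \cite{LLV}. It lies in $X\cap\bigcup Y_k$, so it has codimension $2$. By the Hilbert-Burch theorem, it is Cohen-Macaulay and these minors generate its saturated ideal.

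The module $\coker(N\ \gamma)$ is the quotient of $\coker S$ by its first generator. So on the smooth locus of $X$, the scheme $D$ is the zero scheme of this generator. In particular, $\coker S$ has class $D$ in $\Cl X/\ZZ H$.

\begin{lem}\label{lem:D}
For $k\neq l$, the set $X\cap Y_k\cap Y_l$ has codimension $3$ in $\PP^n$. The scheme $D$ is reduced, and it has exactly $r$ irreducible components $D_k\subset Y_k$, $1\leq k\leq r$.
\end{lem}

\begin{proof}
All entries of $N$ on or above the diagonal have positive degree. An upper bidiagonal matrix of corank at least $2$ has two zeros on the diagonal and one on the superdiagonal. By Lemma \ref{lem:cone}, $N$ has corank at least $2$ only in codimension at least $3$. So each component of $Y_k\cap Y_l$ contains a point where $\adj N\neq0$. At this point $F=\pm\alpha\adj(N)\gamma$, which is nonzero for general $\alpha$ and $\gamma$. This proves the first claim.

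Let $Y_k^\circ$ be the smooth locus of $Y_k$ with the other $Y_l$ removed. By the first claim and Proposition \ref{prop:sing}, each generic point of $D$ lies in some $Y_k^\circ$. On $Y_k^\circ$ the cokernel of $N$ is a line bundle $\mathcal N$, and $D$ is the zero scheme of the section of $\mathcal N(b_t)$ given by $\gamma$.

Since $b_t-1\geq a_i$ for all $i$, the sheaf $\mathcal N(b_t-1)$ is generated by the sections coming from $\bigoplus_{i\geq2}R_{b_t-1-a_i}$. The possible $\gamma$ include their products with all linear forms, so they embed $Y_k^\circ$ in a projective space. As $Y_k^\circ$ is smooth and irreducible of dimension at least $2$, Bertini's theorem shows that $D\cap Y_k^\circ$ is nonempty, smooth and irreducible. Thus $D$ has $r$ components and is generically reduced. Being Cohen-Macaulay, it is reduced.
\end{proof}

\begin{lem}\label{lem:flatten}
For each nonempty $I\subset\{1,\dots,r\}$ there is a matrix $S_I$ of type $h^I$, with determinant $\pm F$, whose cokernel has class $D_I:=\sum_{k\in I}D_k$ in $\Cl X/\ZZ H$.
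\end{lem}

\begin{proof}
We remove the hills $k\notin I$ one at a time. Write
$$S=\begin{pmatrix}S_{11}&S_{12}&S_{13}\\0&N_k&S_{23}\\0&0&S_{33}\end{pmatrix}\qquad\text{and put}\qquad S'=\begin{pmatrix}S_{11}&G_kS_{13}-S_{12}\adj(N_k)S_{23}\\0&S_{33}\end{pmatrix}.$$
Here $S_{11}$ has size $(p+1)\times p$ and $S_{33}$ has size $q\times(q+1)$, for some $p,q\geq0$. Over $R[G_k^{-1}]$, one obtains $S'$ by taking the Schur complement of $N_k$ in $S$, multiplying its first $p+1$ rows by $G_k$, and dividing its first $p$ columns by $G_k$. Hence $\det S'=\pm F$. These operations are compatible with deleting the first row, so $D(S')$ and $D(S)$ agree outside $Y_k$.

Let $g=\deg G_k$. This is the sum of hill $k$ minus its number of parts. The pair of $S'$ is obtained by deleting the pair of $N_k$ and subtracting $g$ from $a_1,\dots,a_{p+1}$ and $b_1,\dots,b_p$. The effect on $h$ is to lower the parts of hill $k$ to $1$ and to insert $g$ more $1$'s there, as required. Deleting the first row and the last column of $S'$ leaves a block upper triangular matrix with diagonal blocks $N_l$, $l\neq k$. So we can iterate, and we arrive at a matrix $S_I$ of type $h^I$.

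As before, the cokernel of $S_I$ has class $D(S_I)$. This divisor lies in $\bigcup_{k\in I}Y_k$, and it agrees with $D$ outside $\bigcup_{k\notin I}Y_k$. By Lemma \ref{lem:D}, no prime divisor of $X$ lies in both unions. Therefore $D(S_I)=D_I$.
\end{proof}

\subsection{Class groups and determinantal representations}
We use the following cases of two theorems of Brevik and Nollet.

\begin{thm}[{\cite[Theorems 1.1 and 1.7]{BN}}]\label{thm:BN}
Let $D\subset\PP^n_\CC$ be reduced of pure codimension $2$, with $\mathcal I_D(d-1)$ globally generated. Assume one of the following.
\begin{enumerate}
\item[(i)] $n=3$, $d\geq4$, and $D$ has embedding dimension at most $2$ at every point.
\item[(ii)] $n\geq4$, and the points where $D$ has embedding dimension $n$ form a set of codimension at least $3$ in $\PP^n$.
\end{enumerate}
Then the very general hypersurface of degree $d$ containing $D$ is normal, and its class group is generated by $H$ and the irreducible components of $D$.
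\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:class}, parts (a) and (b)]
Call $S$ \textit{generic} if its coefficients are algebraically independent over $\mathbb Q$. Any two generic matrices are conjugate under $\Aut(\CC)$, so Proposition \ref{prop:sing} and the lemmas above hold for all of them. A very general member of $\Det_n(h)$ is defined by a generic matrix.

Fix the rows $(N\ \gamma)$ of a generic matrix. The scheme $D$ is reduced, and its ideal is generated in the degrees $d-(b_j-a_1)\leq d-1$. It lies on a hypersurface whose singular locus has codimension at least $4$ in $\PP^n$. So Theorem \ref{thm:BN} applies. As the first row varies, $\det S$ runs through all of $H^0(\mathcal I_D(d))$. Hence for one generic $S$, and so for all of them, $\Cl X$ is generated by $H,D_1,\dots,D_r$.

Let $X_0$ be the section of $X$ by the coordinate subspace $\PP^3$. It is smooth by Proposition \ref{prop:sing}, so it lies in the smooth locus of $X$. Let $\lambda_k\in\Lambda_{X_0}$ be the restriction of $D_k$, and put $\lambda_I=\sum_{k\in I}\lambda_k$. By Lemmas \ref{lem:flatten} and \ref{lem:disc}, we have $\langle\lambda_I,\lambda_I\rangle=\Delta(\sum_{k\in I}u^k)$. Taking $I$ with one or two elements gives
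\begin{equation}\label{eq:gram}
\langle\lambda_k,\lambda_l\rangle=-(u^k,u^l)<0\quad(k\neq l),\qquad\qquad\sum_{l=1}^r\langle\lambda_k,\lambda_l\rangle=(2\iota-u,u^k)=(\iota+e,u^k)>0.
\end{equation}
The Gram matrix of the $\lambda_k$ is thus strictly diagonally dominant, so they are linearly independent. This proves (a).

The cokernel of a determinantal representation of $X$ is a reflexive module of rank one over $R/(F)$. So the representation is determined by its class in $\Cl X/\ZZ H$. Transposition dualizes the cokernel, so it changes the sign of the class and reverses the type. Lemma \ref{lem:flatten} provides the $2^{r+1}-2$ classes $\pm D_I$. We must show that there are no others. The argument is the usual one for a lattice with an obtuse superbase \cite{CS}.

Let $\sum c_kD_k\neq0$ be the class of a representation. After transposing, we may assume that $c=\max c_k$ is positive. Put $I=\{k:c_k=c\}$ and $\nu=\sum c_k\lambda_k-\lambda_I$. For $k\in I$, the inequalities \eqref{eq:gram} give
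$$\langle\lambda_k,\nu\rangle=(c-1)\sum_{l=1}^r\langle\lambda_k,\lambda_l\rangle+\sum_{l\notin I}(c_l-c+1)\langle\lambda_k,\lambda_l\rangle\geq0.$$
Hence $\langle\lambda_I,\nu\rangle\geq0$. But $\lambda_I+\nu$ is an ACM class on $X_0$, since it is the cokernel of the restricted matrix. By Theorem \ref{thm:voronoi} we get $\nu=0$, so the class is $D_I$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:RV}]
The dimension is $\delta_n(h)$ for $h=(d)$. For the degree, it suffices to count a very general fiber. A tuple with irreducible characteristic polynomial has no nontrivial invariant subspace, so its orbit is closed and the points of the fiber are conjugacy classes. Two matrices $S,S'$ of the form $x_0\mathrm{Id}+\sum x_iA_i$ have isomorphic cokernels exactly when $gS=S'g'$ for some $g,g'\in GL_d$. The coefficient of $x_0$ gives $g=g'$, so this means that the tuples are conjugate. By Theorem \ref{thm:class}(b) with $r=1$, the fiber consists of two points, a tuple and its transpose.
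\end{proof}

\subsection{Inclusions among the families}
The families are defined as closures, and a limit of ACM line bundles need not be ACM. So part (c) requires control of the Hodge loci of all classes on $X$. This comes from the following identity.

\begin{lem}\label{lem:add}
For every $I$ we have $c(h^I)=\sum_{k\in I}c(h^{\{k\}})$.
\end{lem}

\begin{proof}
By \eqref{eq:kappa}, $c(h^I)$ is the sum over $i<j$ of
$$\psi(j-i)-\psi\Big(j-i-\sum_{k\in I}m_k\Big),\qquad\text{where }m_k=u_j^k-u_i^k\geq0.$$
We check that each term is additive in $I$. This is clear if at most one $m_k$ is nonzero. Otherwise $j-i-\sum_{k=1}^rm_k=e_j-e_i\geq2$, because two hills are separated by at least one part. Then for every $I$ the argument of $\psi$ is at least $2$, and the term equals $\sum_{k\in I}m_k$.
\end{proof}

\begin{prop}\label{prop:local}
Let $d\geq4$ and let $X\in\Det_3(h)$ be very general. Let $\lambda=mH+\sum c_kD_k$ be any class in $\Pic X$, and put $I=\{k:c_k\neq0\}$. Near $X$, the Hodge locus $Z_\lambda$ is smooth, it equals $\bigcap_{k\in I}Z_{D_k}$, and it is a branch of $\Det_3(h^I)$.
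\end{prop}

\begin{proof}
We may assume that $I\neq\emptyset$. Write $\mu_k=\mu_{D_k}$. By Proposition \ref{prop:hodge} and Lemmas \ref{lem:flatten} and \ref{lem:add},
$$\operatorname{rank}\sum_{k\in I}\mu_k=c(h^I)=\sum_{k\in I}\operatorname{rank}\mu_k.$$
So the sum of the images of these $\mu_k$ is direct. Therefore $\ker\mu_\lambda=\bigcap_{k\in I}\ker\mu_k=\ker\mu_{D_I}$, and $T_XZ_\lambda$ has codimension $c(h^I)$.

On the other hand, $Z_\lambda$ contains $\bigcap_{k\in I}Z_{D_k}$, which has codimension at most $\sum_{k\in I}c(h^{\{k\}})=c(h^I)$ at $X$. Thus $Z_\lambda$ is smooth at $X$ and equals this intersection. In particular $Z_\lambda=Z_{D_I}$ near $X$, and this is a branch of $\Det_3(h^I)$ by Proposition \ref{prop:hodge}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}, part (c)]
The condition is sufficient by Lemma \ref{lem:flatten} and transposition. For the converse, an inclusion in $\PP^n$ restricts to an inclusion in $\PP^3$. So assume that $\Det_3(h)\subset\Det_3(h')$.

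Let $X\in\Det_3(h)$ be very general, and let $W$ be an irreducible component of $\Det_3(h')\cap\Omega$ through $X$. Outside a proper analytic subset, each surface of $W$ has a representation of type $h'$, whose cokernel gives a class in $H^2(X,\ZZ)$. This group is countable. So a single class $\lambda$ arises in this way on a subset $W'\subset W$ that lies in no proper analytic subset, and then $W\subset Z_\lambda$.

By Proposition \ref{prop:hodge}, $Z_\lambda$ has dimension $\dim W$ at the points of $W'$. Hence $W$ is an irreducible component of $Z_\lambda$. As $X\in W$, Proposition \ref{prop:local} shows that $\Det_3(h')=\Det_3(h^I)$ for some $I$. A very general member of $\Det_3(h^I)$ therefore has a representation of type $h'$. By part (b) applied to $h^I$, either $h'$ or its reverse is $h^J$ for some $J\subset I$.
\end{proof}

\section{The determinantal Noether-Lefschetz components}\label{sec:NL}

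\noindent
We first list and count the components, and then find the extreme dimensions among the admissible ones of given length.

\subsection{The list of components}

\begin{proof}[Proof of Corollary \ref{cor:NL}]
If $r=0$, the family is the whole linear system, so let $r\geq1$. The Picard rank does not drop under specialization, so $\Det_3(h)^{sm}\subset NL(d)$. If $r\geq2$, this family is strictly contained in $\Det_3(h^{\{1\}})^{sm}$ by Theorem \ref{thm:class}(c), and it is not a component.

Let $r=1$, and let $\Sigma\subset NL(d)$ be an irreducible variety containing $\Det_3(h)^{sm}$. Take a branch of $\Sigma$ at a very general $X\in\Det_3(h)$. It is covered by the countably many $Z_\lambda$ with $\lambda\notin\ZZ H$, so it lies in one of them. By Proposition \ref{prop:local} we get $\Sigma\subset\Det_3(h)$. So $\Det_3(h)^{sm}$ is a component. It is general exactly when $\kappa(h)=0$, that is, when $h$ has at most three parts.

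Now let $\{F=0\}\subset\PP^n$ have a nontrivial representation, with cokernel $M$. If $F$ is a product of forms of positive degrees $d_1\leq d_2$, it is the determinant of a diagonal matrix for the pair $((0,0),(d_1,d_2))$, which has one hill. If $F$ is irreducible, the type of the representation is a composition. This composition is not $(1^d)$. Otherwise, an element of lowest degree of the torsion-free $R/(F)$-module $M$ would generate a free submodule with the same Hilbert function as $M$, and the representation would be trivial.

The closure in the statement is thus the union of the $\Det_n(h)$ with $r\geq1$. By Theorem \ref{thm:class}(c), its components correspond to the compositions with one hill, up to reversal.

There are $\Phi_{m-1}$ hills with sum $m\geq2$. Hence the number of compositions of $d$ with one hill is
$$\sum_{m=2}^d(d-m+1)\Phi_{m-1}=\Phi_{d+3}-d-2.$$
The symmetric hills, together with the empty sequence, have generating function
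$$\Big(1+\frac{x^2}{1-x}\Big)\Big(1-\frac{x^4}{1-x^2}\Big)^{-1}=\frac{1+x^3}{1-x^2-x^4}.$$
So $\Phi_{j+1}$ of them have sum $2j$, and $\Phi_j$ have sum $2j+1$. Adding over the sums $m$ with $2\leq m\leq d$ and $m\equiv d\bmod2$, we find $P_d$ symmetric compositions with one hill. The formula for $N_d$ follows.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|c|c|c|c|c|}
\hline
$d$&4&5&6&7&8&9&10&20\\
\hline\hline
components listed in \cite[Table 1]{LLV}&5&8&16&25&44&68&--&--\\
\hline
all determinantal components, $N_d$&5&8&16&25&45&70&120&14433\\
\hline
\end{tabular}
\medskip
\caption{The number of components of $NL(d)$ formed by determinantal surfaces.}\label{tab}
\end{table}

\subsection{The largest and smallest admissible families}

\begin{proof}[Proof of Theorem \ref{thm:minmax}]
The composition $h$ has largest part $t$. By Theorem \ref{thm:dim}, we must bound the sum \eqref{eq:kappa}.

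For the upper bound, keep one part equal to $t$ and break all the other parts into $1$'s. No difference $e_j-e_i$ with $i<j$ decreases. The result is $h'=(1^p,t,1^{d-t-p})$ for some $p$, and
$$\kappa(h)\leq\kappa(h')=\binom{d-t}3+(t-1)\sum_{x=0}^{d-t}\psi(x-p).$$
The last sum is a convex function of $p\in[0,d-t]$, and it equals $\binom{d-t-1}2$ at both ends. This gives the upper bound, with equality for $(1^{d-t},t)$.

For the lower bound, split $e_1,\dots,e_d$ into $t$ subsequences according to the index modulo $t$. They have length $k$ or $k+1$. They are strictly increasing, because no part exceeds $t$. Let $x_1<\dots<x_m$ and $y_1<\dots<y_{m'}$ be two of them, possibly the same, with $m'\in\{m,m+1\}$. We claim that
\begin{equation}\label{eq:chains}
\sum_{i,j}\psi(x_i-y_j)\geq\sum_{i,j}\psi(i-j).
\end{equation}
If $m'=m$, the diagonal terms on the right vanish, and for $j<i$ we have
$$\psi(x_i-y_j)+\psi(x_j-y_i)\geq(x_i-x_j+y_i-y_j-4)_+\geq(2(i-j)-4)_+=2\psi(i-j).$$
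If $m'=m+1$, we match $(i,j)$ with $(j,i+1)$ for $1\leq j\leq i\leq m$. This uses every pair of indices once, and in the same way
$$\psi(x_i-y_j)+\psi(x_j-y_{i+1})\geq(2(i-j)-3)_+=\psi(i-j)+\psi(i+1-j).$$
This proves \eqref{eq:chains}.

For $(t^k,s)$ every subsequence is $1,2,3,\dots$, so \eqref{eq:chains} is an equality. Summing over all ordered pairs of subsequences and dividing by $2$, we conclude that
\[\kappa(h)\geq\kappa(t^k,s)=t^2\binom{k-1}3+st\binom{k-1}2.\qedhere\]
\end{proof}

\end{document}
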